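# Cascade and triangular source coding with arbitrary side information at the end user

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permuter and Weissman found the rate–distortion region of the cascade and triangular networks when the encoder and the relay share side information $Y$ and the end user has none. Chia, Permuter and Weissman allowed the end user side information $Z$, provided that $X-Y-Z$ is a Markov chain. We remove the Markov assumption in two settings: all nonsingular vector Gaussian sources under matrix distortion constraints, and all finite sources when the relay's distortion is logarithmic loss. We also show that, for unrestricted distortion measures, the Markov assumption is sharp for the formula we use. Without it, even every finite-block version of the formula can fail. As a by-product, the Tian–Diggavi inner bound for side-information scalable coding is not tight.

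## 1. The problem and previous results

Let $(X_i,Y_i,Z_i)$ be i.i.d. and put $S=(X,Y)$. Logarithms are natural. A code of length $n$ has finite-valued messages
$$T_1=f_1(S^n),\qquad T_2=f_2(T_1,Y^n),\qquad T_3=f_3(S^n).$$
The relay computes $\hat X_1^n$ from $(T_1,Y^n)$. The end user computes $\hat X_2^n$ from $(T_2,T_3,Z^n)$.

The code attains $(R_1,R_2,R_3,D_1,D_2)$ if each $T_j$ takes at most $e^{nR_j}$ values and $\frac1n\sum_i\mathbb E\,d_j(S_i,\hat X_{ji})\le D_j$ for $j=1,2$. Let $\mathcal R$ be the closure of the set of attained tuples. This is the triangular network. The cascade is the case $R_3=0$.

**Results for this network.** The main theorem of Permuter and Weissman [1] treats constant $Z$. It gives the cascade region
$$R_1\ge I(X;\hat X_1,\hat X_2|Y),\qquad R_2\ge I(S;\hat X_2).$$
They also solve the triangular and scalar Gaussian cases. Chia, Permuter and Weissman [2] extend these results to $X-Y-Z$. To my knowledge, that is the most general previous solution.

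**The opposite ordering.** For $X-Z-Y$, Vasudevan, Tian and Diggavi [3] give cascade bounds that meet for scalar Gaussian sources. Tian and Diggavi [4] study the closely related scalable coding problem. They prove an inner bound and show it tight in certain lossless, deterministic and scalar Gaussian cases.

**Results from secrecy.** Suppose $R_3=0$ and the relay reconstructs nothing. The cost of the first link is then $H(T_2|Y^n)=I(S^n;T_2|Y^n)$, the leakage to an eavesdropper who holds $Y^n$. Villard and Piantanida [5] found the rate–distortion–leakage region for arbitrary finite sources. Xu and Chen [7] solved its vector Gaussian version, following Ekrem and Ulukus [6]. I claim no novelty for this special case. In our problem the relay has its own distortion constraint, and Theorem 3 shows that this changes the problem substantially.

## 2. New results

A *test channel* is a tuple $(U,V,W,A)$ such that $(U,V,W,A)-S-Z$, $U$ is a function of $V$, and $V$ is a function of $W$. Let $\mathcal R_*$ be the closure of the set of tuples that satisfy, for some test channel and maps $g_1,g_2$,
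$$
\begin{aligned}
R_1&\ge I(S;U,A|Y)+I(S;V|U,Z), & D_1&\ge \mathbb E\,d_1(S,g_1(U,A,Y)),\\
R_2&\ge I(S;V|Z), & D_2&\ge \mathbb E\,d_2(S,g_2(W,Z)),\\
R_3&\ge I(S;W|V,Z).
\end{aligned}\tag{1}
$$
The relay decodes and re-bins $U$, and forwards the rest of $V$ without decoding it. This layering is standard; compare [4, 5].

Setting $U=V$ gives the region of [2, Theorem 2], which equals $\mathcal R$ when $X-Y-Z$. Without the Markov chain, partial decoding is needed. For example, let $X,Y$ be independent fair bits, let $Z$ be $X$ erased with probability $1/2$, and let only the end user want $(X,Y)$, with $R_3=0$. The choices $U=V$, $U$ constant and $U=Y$ need $R_1=1$, $3/2$ and $1/2$ bits respectively.

**Theorem 1 (all finite sources, logarithmic loss at the relay).** Let $P_{XYZ}$ be any finite-alphabet law, and let $d_2$ be any distortion measure with a finite reproduction alphabet. Let $L$ be any function of $S$. Suppose the relay outputs a pmf $q$ and incurs the loss $-\log q(L)$. Then $\mathcal R=\mathcal R_*$. Explicitly, a tuple with $D_1\ge0$ lies in $\mathcal R$ if and only if some $(U,V,W)$ satisfies the $R_2$, $R_3$ and $D_2$ constraints in (1) and
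$$R_1\ge I(S;U|Y)+I(S;V|U,Z)+\big(H(L|U,Y)-D_1\big)^+.\tag{2}$$
The case $D_1=0$ is also the region for recovering $L$ at the relay with vanishing symbol error probability.

For Gaussian vectors, $D_j$ is a matrix and the distortion constraint is
$$\tfrac1n\textstyle\sum_i\mathbb E(X_i-\hat X_{ji})(X_i-\hat X_{ji})^{\mathsf T}\preceq D_j.$$
The subscript $xx$ denotes the $X$-block of a matrix indexed by $S$.

**Theorem 2 (all nonsingular Gaussian sources).** Let $X,Y,Z$ be centered, jointly Gaussian vectors of any dimensions, with nonsingular joint covariance. Put $E_0=\operatorname{Cov}(S|Z)$. A tuple lies in $\mathcal R$ if and only if there are matrices $E_0\succeq E_1\succeq E_2\succeq E_3\succ0$ and $B\succeq0$ such that, with
$$F=\Big(\operatorname{Cov}(X|Y)^{-1}+(E_1^{-1}-E_0^{-1})_{xx}+B\Big)^{-1},$$
we have $D_1\succeq F$, $D_2\succeq(E_3)_{xx}$, and $2R_j\ge r_j$ for $j=1,2,3$, where
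$$r_1=\log\frac{\det\operatorname{Cov}(X|Y)\,\det E_1}{\det F\,\det E_2},\qquad r_2=\log\frac{\det E_0}{\det E_2},\qquad r_3=\log\frac{\det E_2}{\det E_3}.\tag{3}$$

Thus Gaussian test channels in (1) are optimal, with no time sharing. Theorem 2 contains the Gaussian cascade and triangular theorems of [1, 2], and goes beyond them already for scalar $X,Y,Z$.

Let $\mathcal R_*^{(k)}$ be the region (1) for blocks of $k$ source symbols, normalized per symbol. Call $\tilde X=(X,Y,C)$ an *enlargement* of $X$ if $C$ is finite-valued and $C-(X,Y)-Z$.

**Theorem 3 (sharpness of the Markov condition).** For a strictly positive pmf $P_{XYZ}$ on finite alphabets, the following are equivalent.

- (a) $X-Y-Z$.
- (b) $\mathcal R=\mathcal R_*$ for the source $(\tilde X,Y,Z)$, for every enlargement $\tilde X$ and all distortion measures with finite reproduction alphabets.

If (a) fails, there is a counterexample to (b) with $R_3=0$ and a binary reconstruction at the relay. If in addition $Y$ is not constant, a single point of $\mathcal R$ lies outside $\mathcal R_*^{(k)}$ for every $k$.

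The implication (a)⇒(b) follows from [2]; the rest is new. Theorem 3 does not exclude a different single-letter formula for the fully general problem, which remains open.

## 3. Achievability and a common converse step

### Finite alphabets

Fix a test channel and $\delta>0$. Generate superposed random codebooks for $U,V,W$ at rates $I(S;U)+\delta$, $I(S;V|U)+\delta$ and $I(S;W|V)+\delta$. For each $(u^n,y^n)$, generate an $A$-codebook at rate $I(S;A|U,Y)+\delta$. By the covering and conditional typicality lemmas [8], the encoder can select words so that $(S^n,U^n,A^n)$ and $(S^n,Z^n,W^n)$ are typical with probability tending to one.

Given the earlier layers, each codebook is independent of the side information. Hence the expected number of $U$-words typical with $Y^n$ is at most $e^{n(I(S;U|Y)+2\delta)}$. An independent random hash of rate $I(S;U|Y)+3\delta$ therefore lets the relay find $U^n$. Likewise, hashes of rates $I(S;U|Z)$, $I(S;V|U,Z)$ and $I(S;W|V,Z)$, each increased by $3\delta$, let the end user find $U^n,V^n,W^n$ in turn.

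The encoder sends the relay the first $U$-hash, the $A$-index and the $V$-hash. The relay decodes $U^n$, and sends on the second $U$-hash and the $V$-hash. The $W$-hash uses the direct link. This proves $\mathcal R_*\subseteq\mathcal R$. Applied to blocks, it proves $\mathcal R_*^{(k)}\subseteq\mathcal R$.

The auxiliary alphabets can be bounded. By Carathéodory's theorem, $|\mathcal S|+5$ values of $U$ suffice to preserve $P_S$ and the five right sides of (1). Only the laws of $(S,U,A)$ and $(S,W)$ matter, so the same argument bounds the number of values of $A$ and $V$ given $u$, and of $W$ given $v$. Thus the closure in the definition of $\mathcal R_*$ is unnecessary for finite reproduction alphabets. The same argument shows that the region described by (2) is closed.

### Gaussian sources

With independent standard Gaussian vectors $N_1,\dots,N_4$, take
$$
\begin{aligned}
U&=(E_1^{-1}-E_0^{-1})^{1/2}S+N_1, & V&=\big(U,\ (E_2^{-1}-E_1^{-1})^{1/2}S+N_2\big),\\
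A&=B^{1/2}X+N_4, & W&=\big(V,\ (E_3^{-1}-E_2^{-1})^{1/2}S+N_3\big).
\end{aligned}\tag{4}
$$
The covariances of $S$ given $(U,Z)$, $(V,Z)$ and $(W,Z)$ are $E_1,E_2,E_3$, and $\operatorname{Cov}(X|U,A,Y)=F$. So (1) becomes (3).

These tuples are achievable by the usual quantization. Each rate in (1) is a signed sum of finite terms of the forms $I(S;\cdot)$, $I(Y;\cdot)$ and $I(Z;\cdot)$. First quantize the auxiliaries, $Y$ and $Z$. Under refinement these terms converge, and the conditional-mean estimators converge in $L^2$.

Next average the test channel over the cells of a finite quantizer of $S$ that refines that of $Y$. Under refinement the joint law converges in total variation, by martingale convergence. The rates converge, and so do the error matrices, because the estimators are now bounded. The finite-alphabet scheme then applies.

### An auxiliary observation

For any $O$ with $U-S-O$,
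$$I(S;U|O)+I(S;V|U,Z)=I(S;V|Z)+I(U;Z)-I(U;O).\tag{5}$$
Let $J^n$ be the output of a memoryless channel with input $S^n$ and fresh noise, and put $O=(Y,J)$. Since $T_2$ is a function of $(T_1,Y^n)$, every code satisfies
$$
\begin{aligned}
nR_1&\ge H(T_1|Y^n)\ge I(T_1;J^n|Y^n)+H(T_2|O^n)\\
&=I(T_1;J^n|Y^n)+H(T_2|Z^n)+I(T_2;Z^n)-I(T_2;O^n).
\end{aligned}\tag{6}
$$
Artificial observations of this kind go back to Ozarow [9]; see also Gohari and Nair [10]. In both converses we choose $J$ to match the Lagrange multiplier of the relay's distortion constraint.

## 4. Proof of Theorem 1

**Achievability.** Use the erasure test channel that is standard for logarithmic loss [11]. Let $A$ reveal $L$ with probability $\kappa$ and be an erasure otherwise. Then
$$I(S;A|U,Y)=\kappa H(L|U,Y),\qquad H(L|U,A,Y)=(1-\kappa)H(L|U,Y).$$
Take the least $\kappa$ that makes the second quantity at most $D_1$. The relay outputs its posterior, mixed with a vanishing amount of the uniform law to keep the loss bounded. So every tuple described by (2) is in $\mathcal R_*\subseteq\mathcal R$.

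**Converse.** Fix a code. Its relay constraint implies
$$\tfrac1n\textstyle\sum_iH(L_i|T_1,Y^n)\le D_1.\tag{7}$$
Let $\mathcal P$ be the set of pairs
$$(a,b)=\big(I(S;U|Y)+I(S;V|U,Z),\ H(L|U,Y)\big)$$
over all $(U,V,W)$ that satisfy the $R_2$, $R_3$ and $D_2$ constraints in (1). This set is compact by the cardinality bounds. It is convex because a time-sharing variable can be included in $U$.

Fix $\kappa\in[0,1]$, and let $J$ reveal $L$ with probability $\kappa$. By (7),
$$I(T_1;J^n|Y^n)\ge\sum_i\big[H(J_i|Y_i)-H(J_i|T_1,Y^n)\big]\ge n\kappa\big(H(L|Y)-D_1\big).$$
For the other terms of (6) we use the Csiszár-sum identification, as in [5]:
$$U_i=(T_2,O^{i-1},Z_{i+1}^n),\qquad V_i=(U_i,S^{i-1},Z^{i-1}),\qquad W_i=(V_i,T_3).$$
Then $W_i-S_i-(Z_i,J_i)$, and $\hat X_{2i}$ is a function of $(W_i,Z_i)$. Given $S^{i-1}$, the sequence $J^{i-1}$ is independent of the other variables. The chain rule therefore gives
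$$H(T_2|Z^n)=\sum_iI(S_i;V_i|Z_i),\qquad H(T_3|T_2,Z^n)=\sum_iI(S_i;W_i|V_i,Z_i).$$
Telescoping gives
$$
\begin{aligned}
I(T_2;Z^n)-I(T_2;O^n)&=\sum_i\big[I(T_2;O^{i-1},Z_i^n)-I(T_2;O^i,Z_{i+1}^n)\big]\\
&=\sum_i\big[I(U_i;Z_i)-I(U_i;O_i)\big].
\end{aligned}
$$
Choose $i$ uniformly and include it in $U$. The resulting $(U,V,W)$ defines a point $(a,b)\in\mathcal P$. Since $I(U;O)=I(U;Y)+\kappa I(U;L|Y)$, equations (5) and (6) give $R_1\ge a+\kappa(b-D_1)$.

This holds for each $\kappa$, so the minimax theorem yields
$$R_1\ge\max_{\kappa\in[0,1]}\min_{\mathcal P}\,[a+\kappa(b-D_1)]=\min_{\mathcal P}\,[a+(b-D_1)^+].$$
This is (2).

For vanishing symbol error, Fano's inequality gives (7) with $D_1\to0$, and $A=L$ gives achievability. ∎

## 5. Proof of Theorem 2

Only the converse remains. Write $\langle P,Q\rangle=\operatorname{tr}PQ$ and
$$\operatorname{mmse}(S^n|\cdot)=\tfrac1n\textstyle\sum_i\mathbb E\operatorname{Cov}(S_i|\cdot).$$
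We have $Z=HS+N_Z$, where $N_Z$ is nonsingular and independent of $S$.

We use the I-MMSE formula of Palomar and Verdú [12]. Let an input with finite second moments pass through a channel $\Omega=G_tS+N_t$, where $N_t$ is independent nonsingular Gaussian noise and the parameters are smooth in $t$. Put $\Gamma_t=G_t^{\mathsf T}\operatorname{Cov}(N_t)^{-1}G_t$. Then
$$\frac{d}{dt}\,2I(S;\Omega)=\langle\dot\Gamma_t,\mathbb E\operatorname{Cov}(S|\Omega)\rangle.$$

### 5.1 An interpolation identity

The rotation below is the monotone path used in [7, 13], which is related to the doubling argument of Geng and Nair [14]. We apply it directly to a block code and write its derivative as a linear function of an error matrix.

Let $O=GS+N$ have nonsingular covariance, where $N$ is Gaussian, possibly singular, and independent of $(S,Z)$. Let $U$ be a linear function of $S$ plus fresh nonsingular Gaussian noise. Put
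$$E=\operatorname{Cov}(S|U,Z),\qquad \Pi=\operatorname{Cov}(S|U,O).$$
Let $T$ be a finite-valued function of $S^n$. Let $(S',Z',O',U')$ be an independent block of $n$ i.i.d. copies of $(S,Z,O,U)$. For $t\in[0,1]$ set
$$S_+=\sqrt{1-t}\,S^n+\sqrt t\,S',\qquad S_-=-\sqrt t\,S^n+\sqrt{1-t}\,S',$$
and define $Z_\pm$ and $O_\pm$ in the same way. Finally let
$$a(t)=\tfrac2n\,h(O_+,Z_-|T,U'),\qquad E(t)=\operatorname{mmse}(S_-|T,U',O_+,Z_-).$$

**Lemma 4.** The function $a$ is continuous on $[0,1]$, and
$$a(0)-a(1)=\tfrac2n\big[I(T;Z^n)-I(T;O^n)\big]-2\big[I(U;Z)-I(U;O)\big].\tag{8}$$
For $0<t<1$,
$$-t\,\dot a(t)=\big\langle E^{-1}(E-\Pi)E^{-1},\ E(t)-E\big\rangle.\tag{9}$$

*Proof.* Equation (8) follows by evaluating $a$ at the endpoints.

Subtract from $S',Z',O'$ their conditional means given $U'$. This changes neither $a(t)$ nor $E(t)$. We may then drop $U'$ and assume that the letters of $S'$ have covariance $K_U=\operatorname{Cov}(S|U)\succ0$.

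Put $\Omega=(O_+,Z_-)$. It is the output of a memoryless linear Gaussian channel with input $S^n$. The channel noise is nonsingular for $t>0$, because $\operatorname{Cov}(O|U)\succ0$ and $Z_-$ contains independent nonsingular noise.

*Continuity.* We have $h(\Omega|T)=h(\Omega)-H(T)+H(T|\Omega)$. The Gaussian vector $\Omega$ has a continuous nonsingular covariance on all of $[0,1]$, so $h(\Omega)$ is continuous.

For bounded continuous $\phi$, the Gaussian conditioning formula shows that $\mathbb E[\phi(S^n)|\Omega]$ is $L^2$-continuous in $t$. Conditional expectation is an $L^2$ contraction, so this extends to every $\phi\in L^2$. Applying it to the indicators of the values of $T$ shows that $H(T|\Omega)$ is continuous.

*Derivative.* Feed one letter of the channel with a reference input $S\sim N(0,K_U)$. The primed and unprimed triples are then i.i.d. Gaussian, and so are the $+$ and $-$ triples. In this reference model the law of $\Omega$ does not depend on $t$. Since $S=\sqrt{1-t}\,S_+-\sqrt t\,S_-$,
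$$\Sigma_t:=\operatorname{Cov}(S|\Omega)=(1-t)\Pi+tE,\qquad \operatorname{Cov}(S_-|\Omega)=E,\qquad \operatorname{Cov}(S_-,S|\Omega)=-\sqrt t\,E.$$
Hence the channel has $\Gamma_t=\Sigma_t^{-1}-K_U^{-1}$, and $\dot\Gamma_t=-\Sigma_t^{-1}(E-\Pi)\Sigma_t^{-1}$.

The entropy of the output given the input is the same for the actual and reference inputs. Apply the I-MMSE formula to both, conditioning on $T$ in the actual model, and subtract. With $M_t=\operatorname{mmse}(S^n|T,\Omega)$, this gives
$$-\dot a(t)=\big\langle E-\Pi,\ \Sigma_t^{-1}(M_t-\Sigma_t)\Sigma_t^{-1}\big\rangle.\tag{10}$$

Linear regression in the reference model gives
$$S_-=-\sqrt t\,E\Sigma_t^{-1}S+(\text{a linear function of }\Omega)+\xi,$$
where $\xi$ is independent of $(S,\Omega)$ and has covariance $E-tE\Sigma_t^{-1}E$. Since $\xi$ is uncorrelated with $S$, it is a linear function of the Gaussian variables independent of the input. It is also independent of the noise in $\Omega$. The identity and the independence therefore hold, letter by letter, for the actual input too. Thus
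$$E(t)-E=t\,E\Sigma_t^{-1}(M_t-\Sigma_t)\Sigma_t^{-1}E.$$
Substituting this in (10) proves (9). ∎

### 5.2 Reduction to a stationary point

Let $\Theta$ be the convex set of parameters $\theta=(E_1,E_2,E_3,B)$ in Theorem 2, and put
$$f(\theta)=(r_1,r_2,r_3,F,(E_3)_{xx}).$$
Let $\mathcal K$ be the self-dual cone of tuples consisting of three nonnegative numbers and two positive semidefinite matrices. Put $e=(1,1,1,I,I)$.

Given a point of $\mathcal R$, write $v=(2R_1,2R_2,2R_3,D_1,D_2)$. Minimize $s$ over $s\in\mathbb R$ and $\theta\in\Theta$, subject to
$$c:=v+se-f(\theta)\in\mathcal K.$$
The minimum is attained. Indeed, a bound on $r_2+r_3$ keeps $E_3$ away from singular matrices, and a bound on $r_1$ bounds $B$. Fix a minimizer. We must show that $s\le0$.

The convex set $\{c-Df(\theta)(\tilde\theta-\theta):\tilde\theta\in\Theta\}$ misses the interior of $\mathcal K$, since otherwise a small step toward $\tilde\theta$ would decrease $s$. Separating the two sets gives a nonzero $\lambda=(\mu_1,\mu_2,\mu_3,\Lambda_1,\Lambda_2)\in\mathcal K$ with $\langle\lambda,c\rangle=0$ and
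$$\langle\lambda,Df(\theta)(\tilde\theta-\theta)\rangle\ge0\qquad\text{for all }\tilde\theta\in\Theta.\tag{11}$$
Now $\langle\lambda,v-f(\theta)\rangle=-s\langle\lambda,e\rangle$ and $\langle\lambda,e\rangle>0$. So it suffices to deduce from (11) that
$$\langle\lambda,v-f(\theta)\rangle\ge0\tag{12}$$
whenever $v$ is attained by a code. The inequality then extends to $\mathcal R$ by closure.

Scale $\lambda$ so that $\mu_1\in\{0,1\}$. Let $U,V,W,A$ be the variables (4) for $\theta$.

### 5.3 Choice of the auxiliary observation

The gradient of $\langle\lambda,f\rangle$ in $B$ is $M=\mu_1F-F\Lambda_1F$. By (11),
$$M\succeq0,\qquad MB=0.$$
If $\mu_1=0$, this forces $\Lambda_1=0$ and $M=0$. All relay terms then have weight zero, and we take $O=S$.

If $\mu_1=1$, then $\Lambda_1^{1/2}F\Lambda_1^{1/2}\preceq I$. With fresh noise, define
$$J=\Lambda_1^{1/2}X+N_J,\qquad N_J\sim N\big(0,\ I-\Lambda_1^{1/2}F\Lambda_1^{1/2}\big),\qquad O=(Y,J).$$
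Then $\operatorname{Cov}(J|Y,U,A)=I$. So $O$ is nonsingular, and
$$\operatorname{Cov}(X|O,U,A)=F-F\Lambda_1F=M.$$

We claim that $A$ gives no information about $S$ beyond $(O,U)$. Let $P=\operatorname{Cov}(B^{1/2}X|O,U)$. Observing $A$ reduces this covariance to $P(I+P)^{-1}$, which must equal $B^{1/2}MB^{1/2}=0$. Hence $P=0$, and
$$I(S;A|O,U)=0,\qquad \Pi:=\operatorname{Cov}(S|O,U)=\begin{pmatrix}M&0\\0&0\end{pmatrix}.\tag{13}$$
By (5) and (13),
$$r_1/2=I(J;U,A|Y)+I(S;V|Z)+I(U;Z)-I(U;O).\tag{14}$$

Let $m=\dim X$. Every random vector $\xi\in\mathbb R^m$ satisfies $2h(\xi)\le m\log2\pi+\mathbb E\|\xi\|^2$. Applying this to $J_i-\Lambda_1^{1/2}\hat X_{1i}$ gives
$$\tfrac2n\,h(J^n|T_1,Y^n)\le m\log2\pi e+\langle\Lambda_1,D_1-F\rangle.$$
Since $2h(J|Y,U,A)=m\log2\pi e$, it follows that
$$\tfrac2n\,I(T_1;J^n|Y^n)\ge2I(J;U,A|Y)-\langle\Lambda_1,D_1-F\rangle.\tag{15}$$

Put $\nu=\mu_3-\mu_1-\mu_2$. For either value of $\mu_1$, condition (11) with $B$ held fixed now reads
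$$
\begin{aligned}
&\mu_1\big\langle E_1^{-1}(E_1-\Pi)E_1^{-1},\tilde E_1-E_1\big\rangle+\nu\big\langle E_2^{-1},\tilde E_2-E_2\big\rangle\\
&\qquad-\mu_3\big\langle E_3^{-1},\tilde E_3-E_3\big\rangle+\big\langle\Lambda_2,(\tilde E_3-E_3)_{xx}\big\rangle\ge0.
\end{aligned}\tag{16}
$$
The first term uses (13) and $d(F^{-1})=-(E_1^{-1}\,dE_1\,E_1^{-1})_{xx}$. By continuity, (16) holds for all $E_0\succeq\tilde E_1\succeq\tilde E_2\succeq\tilde E_3\succeq0$.

### 5.4 Comparison with the code

Apply Lemma 4 three times, using one common primed block. The triples (message, Gaussian auxiliary, observation) are
$$(T_2,U,O),\qquad(T_2,V,S),\qquad((T_2,T_3),W,S).$$
In the last two applications the matrix $\Pi$ of the lemma is zero. We obtain functions $a_1,a_2,a_3$ and matrices
$$
\begin{aligned}
E_1(t)&=\operatorname{mmse}(S_-|T_2,U',O_+,Z_-),\\
E_2(t)&=\operatorname{mmse}(S_-|T_2,V',S_+,Z_-),\\
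E_3(t)&=\operatorname{mmse}(S_-|T_2,T_3,W',S_+,Z_-).
\end{aligned}
$$
The pair $(S_-,Z_-)$ has the law of $(S^n,Z^n)$, and $O_+$ is a linear function of $S_+$ plus independent noise. Therefore
$$E_0\succeq E_1(t)\succeq E_2(t)\succeq E_3(t)\succeq0.\tag{17}$$

The noise $Z_+-HS_+$ is independent of all the variables in the definition of $E_3(t)$. So adding $Z_+$ to the conditioning does not change $E_3(t)$. It does make both $Z^n$ and $Z'$ available. We can then estimate the $X$-part of $S_-$ by
$$-\sqrt t\,\hat X_2^n+\sqrt{1-t}\,\mathbb E[X'|W',Z'].$$
The two errors are independent and the second has mean zero. Hence
$$(E_3(t)-E_3)_{xx}\preceq t\,\big(D_2-(E_3)_{xx}\big).\tag{18}$$

By (17), we may take $\tilde E_j=E_j(t)$ in (16). Use (9) and (18), and divide by $t$:
$$\frac d{dt}\big(\mu_1a_1+\nu a_2-\mu_3a_3\big)\le\langle\Lambda_2,D_2-(E_3)_{xx}\rangle.$$
With $\delta_j=a_j(0)-a_j(1)$, the mean value theorem gives
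$$\mu_1\delta_1+\nu\delta_2-\mu_3\delta_3+\langle\Lambda_2,D_2-(E_3)_{xx}\rangle\ge0.\tag{19}$$

By (8),
$$\delta_2=r_2-\tfrac2nH(T_2|Z^n),\qquad \delta_3=r_2+r_3-\tfrac2nH(T_2,T_3|Z^n).$$
Consequently
$$2R_2-r_2\ge-\delta_2,\qquad 2R_3-r_3\ge\delta_2-\delta_3.$$
If $\mu_1=1$, equations (6), (8), (14) and (15) also give
$$2R_1-r_1+\langle\Lambda_1,D_1-F\rangle\ge\delta_1-\delta_2.$$
Add these three inequalities with weights $\mu_2,\mu_3,\mu_1$ respectively. The result shows that $\langle\lambda,v-f(\theta)\rangle$ is at least the left side of (19). This proves (12) and Theorem 2. ∎

## 6. Proof of Theorem 3

If $X-Y-Z$, then $\tilde X-Y-Z$ for every enlargement, and (b) follows from [2, Theorem 2].

Suppose instead that $X$ and $Z$ are dependent given $Y=y_0$. We construct a relay demand for which the layer $U$ saves nothing on one letter but saves a positive amount on two. Two-letter comparisons have refuted other inner bounds [15, 16, 17]. In particular, [17] also uses a binary auxiliary to select a perturbation of a product law. Our gain appears at third order and needs no numerical verification.

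In Steps 1–3, all distributions are conditional on $Y=y_0$.

### Step 1: the enlargement

By dependence, there is a function $g(X)$ with mean zero such that $\zeta=\mathbb E[g(X)|Z]$ has $\mathbb E\zeta^2=1$. Put $\tau=\mathbb E\zeta^3$.

Strict positivity gives $\operatorname{Var}(\zeta|X=x)>0$ for all $x$. So we can fix $\eta>0$ such that
$$\mathbb E[\zeta^2+\eta\zeta\,|\,x]>\mathbb E[\zeta|x]^2\qquad\text{for all }x.$$
Put $\beta=\tau+3\eta/2$ and
$$\psi_t(Z)=t\zeta-\frac{t^2}2(\zeta^2+\eta\zeta)+\frac{t^3}3\beta.$$
In the expansion of $\mathbb Ee^{\psi_t}$, the coefficients of $t$ and $t^2$ vanish. The coefficient of $t^3$ is $\beta/3-(\tau+\eta)/2+\tau/6=0$. Hence there is a constant $c$ with $\log\mathbb Ee^{\psi_t}\le ct^4$ for $|t|\le1$.

Choose a real, finite-valued $C$, conditionally independent of $Z$ given $X$, such that for all $x$
$$\mathbb E[C|x]=\mathbb E[\zeta|x],\quad \mathbb E[C^2|x]=\mathbb E[\zeta^2+\eta\zeta|x],\quad \mathbb E[C^3|x]=\beta,\quad \mathbb E[C^4|x]>4c.$$
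To see that this is possible, note that the first three conditions prescribe a mean, a variance $\sigma^2>0$ and a third central moment. Put mass $1-q$ at the mean, and place mass $q$ on two points so as to match these moments. The fourth central moment is then at least $\sigma^4/q$, and $q$ can be arbitrarily small.

By Taylor's theorem, there is $\kappa\in(0,1]$ with $\kappa\max|C|<1$ such that
$$\mathbb E[\log(1+tC)|x]\le\mathbb E[\psi_t(Z)|x]-\log\mathbb Ee^{\psi_t}\qquad\text{for all }x\text{ and }|t|\le\kappa.\tag{20}$$

For $N$ independent copies of $(X,C,Z)$, define
$$\gamma_N=\sup\Big\{\sum_{i=1}^N\mathbb E\log(1+\kappa A_iC_i)-I(C^N;A^N|U)-I(U;Z^N)\Big\}.\tag{21}$$
The supremum is over finite $U$ with $U-X^N-(C^N,Z^N)$, and over channels from $(U,C^N)$ to $A^N\in\{-1,1\}^N$. Put $\gamma_0=0$.

Taking $U$ constant and $P(a_i|c_i)=(1+\kappa a_ic_i)/2$ shows that $\gamma_N\ge0$. Also $\gamma_N\le N\log2$, and product choices show that $\gamma_N$ is superadditive. By Fekete's lemma,
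$$\gamma_N/N\to\gamma:=\sup_{N\ge1}\gamma_N/N.$$

### Step 2: $\gamma_1=0$

We use the Gibbs inequality $\mathbb E_P\phi-D(P\|Q)\le\log\mathbb E_Qe^\phi$. Fix $u$ and put $t=\kappa\,\mathbb E[A|u]$. Then
$$
\begin{aligned}
\mathbb E[\log(1+\kappa AC)|u]-I(C;A|U=u)&\le\mathbb E[\log(1+tC)|u]\\
&\le\mathbb E[\psi_t(Z)|u]-\log\mathbb Ee^{\psi_t}\\
&\le D(P_{Z|u}\|P_Z).
\end{aligned}
$$
The first line is the Gibbs inequality for $A$, applied for each value of $C$. The second uses (20) and $U-X-(C,Z)$. The third is the Gibbs inequality for $Z$. Averaging over $u$ gives $\gamma_1\le0$.

### Step 3: $\gamma_2>0$

For small $t>0$ and $\varepsilon>0$, define a binary $U$ by
$$P(U=1|x_1,x_2)=\varepsilon\big(1+t\,g(x_1)g(x_2)\big).$$
Then $P(U=1)=\varepsilon$. Relative to the product law, $(Z_1,Z_2)$ has density $1+t\zeta_1\zeta_2$ given $U=1$. It has density $1-\frac{\varepsilon}{1-\varepsilon}t\zeta_1\zeta_2$ given $U=0$, so that value contributes $O(\varepsilon^2)$ to $I(U;Z_1,Z_2)$.

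Put $t_1=t$ and $t_0=0$. For $t\le\kappa^2$, define the pmfs
$$q_u(a_1,a_2)=\frac{1+t_u\kappa^{-2}a_1a_2}4,\qquad P(a_1,a_2|c_1,c_2,u)=q_u(a_1,a_2)\,\frac{(1+\kappa a_1c_1)(1+\kappa a_2c_2)}{1+t_uc_1c_2}.$$
The conditional mutual information in (21) is at most $\mathbb E\log(P/q_U)$. Hence $\gamma_2\ge\varepsilon\Delta(t)-O(\varepsilon^2)$, where, with $g_i=g(X_i)$ and expectations under the product law,
$$\Delta(t)=\mathbb E\big[(1+tg_1g_2)\log(1+tC_1C_2)\big]-\mathbb E\big[(1+t\zeta_1\zeta_2)\log(1+t\zeta_1\zeta_2)\big].$$

By construction,
$$\mathbb EC=0,\qquad \mathbb E[gC]=\mathbb EC^2=1,\qquad \mathbb E[gC^2]=\tau+\eta,\qquad \mathbb EC^3=\beta.$$
The two expectations in $\Delta(t)$ are therefore
$$\frac{t^2}2+t^3\Big(\frac{\beta^2}3-\frac{(\tau+\eta)^2}2\Big)+O(t^4)\qquad\text{and}\qquad\frac{t^2}2-\frac{t^3\tau^2}6+O(t^4).$$
Substituting $\beta=\tau+3\eta/2$ gives
$$\Delta(t)=\frac{\eta^2}4\,t^3+O(t^4).$$
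Choose $t$ small, and then $\varepsilon$ small. This proves $\gamma_2>0$, and so $\gamma>0$.

### Step 4: the coding problem

Return to the full source, with $C=0$ when $Y\ne y_0$. Let $d_2$ be Hamming distortion on $S=(X,Y)$, and let
$$d_1(\tilde x,a)=\log\frac2{1+\kappa ac},\qquad \tilde x=(x,y,c),\quad a\in\{-1,1\}.$$
Consider the slice $R_2=H(S|Z)$, $R_3=0$, $D_2=0$. Put $p=P(Y=y_0)$ and let $N_k\sim\mathrm{Bin}(k,p)$. We claim that on this slice
$$\inf_{\mathcal R_*^{(k)}}(R_1+D_1)=H(X|Y,Z)+\log2-\frac{\mathbb E\gamma_{N_k}}k.\tag{22}$$

Take a $k$-letter test channel for a point on the slice. Since $D_2=0$, the block $S^k$ is a function of $(W,Z^k)$. Since $R_3=0$,
$$kH(S|Z)\ge I(\tilde X^k;V|Z^k)=I(\tilde X^k;W|Z^k)=kH(S|Z)+I(C^k;W|S^k,Z^k).$$
So equality holds and the last term is zero. Given $S^k$, the block $Z^k$ is independent of $(C^k,W)$. It follows that $U-S^k-(C^k,Z^k)$.

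Next,
$$I(U;Z^k)-I(U;Y^k)=I(U;Z^k|Y^k)-I(U;Y^k|Z^k)\ge I(U;Z^k|Y^k)-kH(Y|Z).$$
Write $\hat A^k=g_1(U,A,Y^k)$ for the relay's output. Using (5) in (1), we obtain
$$
\begin{aligned}
k(R_1+D_1)\ge{}&kH(X|Y,Z)+k\log2+I(U;Z^k|Y^k)\\
&+I(C^k;\hat A^k|U,Y^k)-\sum_i\mathbb E\log(1+\kappa\hat A_iC_i).
\end{aligned}
$$
Condition on $Y^k=y^k$ and discard the coordinates with $y_i\ne y_0$. This can only decrease the two mutual informations, and it leaves the last sum unchanged. If $N$ coordinates remain, (21) bounds the last three terms below by $-\gamma_N$. This proves "$\ge$" in (22).

For the reverse inequality, choose for each $y^k$ a near-optimizer of (21) on the coordinates with $y_i=y_0$. Include $Y^k$ in $U$, and set $V=W=(U,S^k)$. The rate inequalities above are then equalities, and (22) follows.

As $k\to\infty$, we have $\mathbb E\gamma_{N_k}/k\to p\gamma$. Near-optimal points in (22) are bounded and lie in the closed set $\mathcal R$. Hence $\mathcal R$ contains a point on the slice with
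$$R_1+D_1=H(X|Y,Z)+\log2-p\gamma.$$
On the other hand, $\gamma_1=0$ and $\gamma_N\le N\gamma$, so
$$\frac{\mathbb E\gamma_{N_k}}k\le p\gamma-\frac\gamma k\,P(N_k=1).$$
By (22), our point lies outside $\mathcal R_*^{(k)}$ whenever $P(N_k=1)>0$. This always holds for $k=1$. It holds for every $k$ when $Y$ is not constant, since then $p<1$. ∎

**Corollary 5.** The inner bound of Tian and Diggavi [4, Theorem 1] is not tight.

*Proof.* Give their first-stage decoder the side information $Z$ and their second-stage decoder none. Their bounds on the first-stage rate and on the sum rate are then the bounds on $R_2$ and $R_1$ in (1), with $Y$ constant and $W=V$. Use the construction above with $Y$ constant. By (22), their scheme applied to pairs of symbols lowers the minimum of $R_1+D_1$ on the slice by $\gamma_2/2>0$. ∎
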